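\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
\title{Tournaments as Robustly Optimal Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that pay by rank alone is optimal for a principal who observes cardinal outputs, may offer any bounded contract that is monotone in own output, and guards against the worst distribution of additive noise. The condition is that her ambiguity set be closed under pulling apart pieces of the support of noise, as a set defined by an entropy bound is. The number of agents is arbitrary, and risk aversion, heterogeneity, and correlation are allowed. This general result concerns Nash implementation when effort is binary and local incentive constraints when it is continuous. In the entropy model of Drugov and Ryvkin we also cover all equilibria, including mixed and asymmetric ones. Their robust tournament has the best guarantee of any monotone contract when either the cost of effort or the entropy bound $\bar H$ is unknown. When both are known, cardinal information raises guaranteed incentives by a factor of at most $1+O(e^{-2\bar H})$. With unknown costs, a contract guarantees nothing unless pay jumps when one agent overtakes another.

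\bigskip
\noindent\textbf{Keywords}: tournaments, robust contracts, relative performance, Ramsey's theorem

\noindent\textbf{JEL codes}: C72, D81, D86, M52
\end{abstract}

\section{Introduction}

Firms often pay by rank even when they measure output exactly. The winner of a sales contest collects the same prize whether he leads by one sale or by a hundred. Contract theory finds this hard to explain. Ranks discard information, and a principal who knows the distribution of noise can typically put that information to use \citep{H82,M84}. Most work on tournaments therefore assumes that pay depends on ranks and asks only how large the prizes should be. This paper derives the rank-order form itself from the principal's uncertainty about noise.

Our starting point is \citet{DR25}, henceforth DR. Their principal knows only an upper bound on the entropy of noise and selects the prizes that maximize worst-case effort. DR solve this problem within the class of tournaments. Their solution leaves open whether such a principal should run a tournament at all. She could instead use piece rates or quotas, divide a bonus pool in proportion to output, or tie prizes to the margin of victory.

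We let her use all of these. The technology is that of \citet{LR81}: output is effort plus noise. A contract is any bounded, nonnegative function of all outputs under which no agent loses by producing more. The key property of the principal's information concerns an operation that we call a \emph{spread}. It cuts the line into finitely many intervals and moves them apart, keeping their order and the shape of the distribution on each. A spread does not change entropy, independence, or the copula of the shocks. A principal who knows only such features cannot rule it out.

The main result is that, for every contract, there is a rank-order contract that performs at least as well in the worst case over \emph{every} ambiguity set closed under spreads. It gives each agent weakly stronger incentives and weakly higher utility, and it costs weakly less. We first prove this for discrete output and a choice between working and shirking (Proposition \ref{p:discrete}). We then prove it for continuous effort and local incentive constraints (Proposition \ref{p:main}). With identical agents and exchangeable continuous noise, an ordinary tournament with fixed prizes suffices. This holds even for risk-averse agents with independent shocks, the case in which classical theory rejects relative pay altogether.

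We then turn to equilibrium play in the model of DR. For any contract, we construct a distribution in their ambiguity set that limits effort in all equilibria at once (Proposition \ref{p:eq}). It follows that their tournament is exactly optimal among all contracts if the principal does not know the cost of effort, or does not know the entropy bound. If she knows both, the tournament is optimal up to a relative error that falls exponentially in the entropy bound. Some dependence on rank is also necessary: With unknown costs, a contract that pays no discrete reward for overtaking a rival has a guarantee of zero (Proposition \ref{p:zero}).

The reasoning has two parts. First, by Ramsey's theorem, every contract is nearly a rank-order contract on some sparse set of output levels, and Nature can move the noise onto that set. Second, Nature leaves some of those levels unoccupied. By monotonicity, the payments at the empty levels bound what an agent can gain by changing his output near an occupied one. The bound is the prize differential of a rank-order contract.

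\paragraph{Related literature} \citet{GS83} show that a sufficiently diffuse common shock makes tournaments better than individual contracts, and that little is lost by using ranks when there are many agents. Our results hold for any number of agents and against contracts that use output differences, which also remove a common shock. \citet{DRZ24} show that tournaments augmented by a cardinal standard are optimal among anonymous monotone contracts when noise is known and is log-concave or log-convex. Other explanations of contests rest on performance that is unverifiable \citep{Mal84} or is reported by a lenient evaluator \citep{LLN20}. Here output is fully contractible.

The closest explanation based on ambiguity is due to \citet{K15}. In his model the \emph{agents} are ambiguity averse. A tournament is among the optimal schemes if they are risk neutral, but need not be if they are risk averse. Our agents know the distribution of noise and may be risk averse. \citet{F14} obtains ranking rules as max-min solutions to a delegation problem. In moral hazard, max-min analysis has mostly supported linear contracts \citep{C15,CM16,Z26} or, with several agents, contracts that align their interests \citep{DT22,Ka24}. We identify a form of uncertainty that leads to competition for ranks.

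The use of Ramsey's theorem to replace a rule by an ordinal one is not new. We borrow it from work on decision trees \citep{MSM85} and optimal stopping \citep{CDFS19}. \citet{YC91} prove a related minimax property of order-invariant estimators. Two difficulties are specific to contracting. A spread moves noise but does not rescale effort, so the problem is not invariant to relabeling outputs. Moreover, marginal incentives come from near ties, about which Ramsey's theorem is silent. Lemma \ref{l:key} deals with both.

\bigskip

Section \ref{s:discrete} explains the mechanism with discrete output. Section \ref{s:cont} treats continuous effort and equilibrium. Section \ref{s:alt} examines the roles of monotonicity and of spreads, and Section \ref{s:concl} concludes. Proofs not given in the text are in the appendix.

\section{Robust contracts with discrete output}
\label{s:discrete}

We start with a model in which incentive constraints involve no derivatives.

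\paragraph{The environment} There are $n\ge2$ agents. Agent $i$ produces $Y_i=x_i+\varepsilon_i$, where effort $x_i$ and output are both measured relative to the effort the principal wants from him. He either works ($x_i=0$) or shirks ($x_i=-1$), and shirking saves him $\kappa_i>0$. His utility from pay, $u_i:\R_+\to\R_+$, is continuous, strictly increasing, and concave, with $u_i(0)=0$. The vector $\varepsilon$ has a distribution $P$ with finite support. Its components need not be independent or identically distributed.

A \emph{contract} is a bounded Borel function $w:\R^n\to\R^n_+$ such that $w_i(y)$ is nondecreasing in $y_i$. Monotonicity ensures that no agent wants to destroy output. We do not restrict how $w_i$ depends on $y_{-i}$, and total pay may vary with $y$. The \emph{ranking} of $y$ is the weak order $\{(i,j):y_i\le y_j\}$. A \emph{rank-order contract} depends on $y$ only through its ranking. A \emph{tournament} pays $v_r$ to the agent in position $r$, where $v_1\ge\dots\ge v_n\ge0$ and ties are broken by index.

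Let $\one_i$ be the $i$th unit vector. The wage bill, agent $i$'s utility from pay, and his incentive to work are
\begin{gather*}
C(w,P)=\sum_i\E_P[w_i(\varepsilon)],\qquad U_i(w,P)=\E_P[u_i(w_i(\varepsilon))],\\
m_i(w,P)=U_i(w,P)-\E_P[u_i(w_i(\varepsilon-\one_i))].
\end{gather*}

\paragraph{Robust contract design} The principal knows that $P$ lies in a set $\mathcal P$. She wants the agents to participate, and work to be a Nash equilibrium, whichever distribution is the true one. With reservation levels $\underline U_i$ that include the cost of work, her problem is
\begin{equation}
\label{design}
\inf_w\ \sup_{P\in\mathcal P}C(w,P)\quad\text{s.t.}\quad m_i(w,P)\ge\kappa_i,\ \ U_i(w,P)\ge\underline U_i\quad\text{for all }i\text{ and }P\in\mathcal P.
\end{equation}

Let $\psi:\R\to\R$ be such that $\psi(t)-t$ is a nondecreasing step function with finitely many steps. We write $\psi(\varepsilon)=(\psi(\varepsilon_1),\dots,\psi(\varepsilon_n))$ and call the distribution of this vector a \emph{spread} of $P$. The set $\mathcal P$ is \emph{spread-closed} if it contains all spreads of its members. An example is the set of i.i.d.\ distributions with entropy at most $\bar H$.

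We say that contract $W$ \emph{dominates} contract $w$ if, for every $P$ and $\eta>0$, there is a spread $\tilde P$ of $P$ such that, for all $i$,
\begin{equation}
\label{dom}
\begin{gathered}
m_i(w,\tilde P)\le m_i(W,P)+\eta,\qquad U_i(w,\tilde P)\le U_i(W,P)+\eta,\\
C(w,\tilde P)\ge C(W,P)-\eta .
\end{gathered}
\end{equation}
If $\mathcal P$ is spread-closed and $w$ is feasible in (\ref{design}), then $W$ is feasible too, and its worst-case wage bill is no larger.

\begin{proposition}
\label{p:discrete}
Every contract is dominated by a rank-order contract. Hence, if $\mathcal P$ is spread-closed, restricting the principal to rank-order contracts does not change the value of (\ref{design}).
\end{proposition}

We use the theorem of \citet{R30}: If the $k$-element subsets of an infinite set are colored with finitely many colors, then some infinite subset has all its $k$-element subsets of one color.

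\begin{lemma}
\label{l:ramsey}
Let $\phi:\R^n\to\R^d$ be bounded and $L,\eta>0$. There is an infinite set $T\subseteq\{L,2L,\dots\}$ such that $\|\phi(t)-\phi(t')\|_\infty\le\eta$ whenever $t,t'\in T^n$ have the same ranking.
\end{lemma}

\begin{proof}
Partition the range of $\phi$ into finitely many sets of diameter at most $\eta$. Fix a ranking with $k$ distinct levels. Each $k$-element set of numbers determines one vector with that ranking. Color the set by the part containing the value of $\phi$ at this vector. Apply Ramsey's theorem to the finitely many rankings in turn, each time within the infinite set just obtained.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:discrete}]
Apply Lemma \ref{l:ramsey} to $w$ with $L=1$ and $\eta=1/N$, obtaining sets $T_N$. There are finitely many rankings and $w$ is bounded. Along a subsequence, therefore, $\sup_{t\in T_N^n}\|w(t)-W(t)\|_\infty\to0$ for some function $W$ of the ranking alone. If $y$ and $y'$ differ only in that $y_i<y_i'$, map their coordinates into $T_N$ by a strictly increasing function. Monotonicity of $w_i$ gives $W_i(y)\le W_i(y')$ in the limit. Thus $W$ is a rank-order contract.

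Let $b_1<\dots<b_K$ list the values taken by the components of $\varepsilon$ under $P$. Choose points
\[
s_0<t_1<s_1<t_2<\dots<s_{K-1}<t_K
\]
in $T_N$ with $t_{k+1}-t_k\ge b_{k+1}-b_k$. There is a spread with $\psi(b_k)=t_k$. Since $\psi$ preserves rankings, $w(\psi(\varepsilon))=W(\varepsilon)+o(1)$ uniformly as $N\to\infty$. This gives the inequalities for $U_i$ and $C$ in (\ref{dom}).

If $\varepsilon_i=b_k$ and agent $i$ shirks, his output after the spread is $t_k-1\ge s_{k-1}$. For small $d\in(0,1)$, the vector $(s_{k-1},\psi(\varepsilon_{-i}))$ has the same ranking as $\varepsilon-d\one_i$. Therefore,
\[
w_i(\psi(\varepsilon)-\one_i)\ge w_i(s_{k-1},\psi(\varepsilon_{-i}))=W_i(\varepsilon-d\one_i)+o(1)\ge W_i(\varepsilon-\one_i)+o(1),
\]
which gives the inequality for $m_i$.
\end{proof}

The levels $s_k$ never occur when everyone works. They matter because they put a floor under a shirker's pay. However harshly $w$ treats small shortfalls, a shirker fares no worse than if he had simply lost to the agents who share his shock.

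\section{Robust contracts with continuous effort}
\label{s:cont}

When noise has a density, Nature must cut its support into many short pieces, and two agents rarely land in the same one. Yet all incentives from ranks come from this rare event, so an approximation of payments is not enough. Section \ref{s:model} sets up the model, Section \ref{s:general} extends the dominance result, and Section \ref{s:eq} studies equilibrium effort.

\subsection{The model and preliminaries}
\label{s:model}

\paragraph{The environment} Effort is now a real number, and $\varepsilon$ has a joint density $q$. We call $q$ \emph{admissible} if
\begin{itemize}
\item[(a)] for some finite $D\subset\R$, $q$ is uniformly continuous on each connected component of $(\R\setminus D)^n$; and
\item[(b)] $q(e)\le\prod_j\bar f(e_j)$ for a bounded, integrable function $\bar f$ that vanishes at $\pm\infty$.
\end{itemize}
Nondegenerate normal noise is admissible, as are independent uniform or exponential shocks. Since $\psi$ is injective and preserves Lebesgue measure, a spread has density $\tilde q(\psi(e))=q(e)$, and zero off the range of $\psi$. It is admissible and has the same joint and marginal entropies as $q$.

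Denote expected pay, and its slope in own effort, by
\[
R_i(x;w,q)=\E_q[w_i(x+\varepsilon)],\qquad S_i(x,x_i';w,q)=\frac{R_i(x;w,q)-R_i(x_i',x_{-i};w,q)}{x_i-x_i'} .
\]
The function $u(w)=(u_1(w_1),\dots,u_n(w_n))$ is itself a contract. We keep the definitions of $C$ and $U_i$, and define the incentive as
\[
m_i(w,q)=\limsup_{x_i'\to0}S_i(0,x_i';u(w),q).
\]
Problem (\ref{design}) and dominance (\ref{dom}) now refer to admissible densities, and $\kappa_i$ is the marginal cost of effort at the target. The constraint $m_i\ge\kappa_i$ is necessary for agent $i$ not to prefer a lower effort, and it is sufficient if his payoff is concave. We dispense with this local formulation in Section \ref{s:eq}.

\paragraph{Incentives from ranks} For a rank-order contract $\Omega$ and a vector $e_{-i}$ with distinct coordinates, let $\Delta_{ij}(e_{-i})\ge0$ be the jump of $\Omega_i(\cdot,e_{-i})$ at $e_j$. Define
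\begin{equation}
\label{mu}
\mu_i(\Omega,q)=\sum_{j\ne i}\int\Delta_{ij}(e_{-i})\,q(e_j,e_{-i})\dd e_{-i},
\end{equation}
where the first argument of $q$ stands for the $i$th coordinate. Raising effort by $d$ earns the jump $\Delta_{ij}$ when $e_j-d<\varepsilon_i<e_j$. Dominated convergence thus gives $m_i(W,q)=\mu_i(u(W),q)$ for every rank-order contract $W$. A change of variables shows that $m_i$, $U_i$, and $C$ are unaffected by spreads for such contracts.

Suppose $q$ is exchangeable. Let $\omega_{i,r}$ be the average of $\Omega_i$ over the strict rankings that put $i$ in position $r$. It is nonincreasing in $r$, and
\begin{equation}
\label{exch}
\E_q[\Omega_i(\varepsilon)]=\frac1n\sum_{r=1}^n\omega_{i,r},\qquad \mu_i(\Omega,q)=\sum_{r=1}^{n-1}B_r(\omega_{i,r}-\omega_{i,r+1}).
\end{equation}
Here $B_r=\int q(e_{(r)},e_{-i})\dd e_{-i}$, and $e_{(r)}$ is the $r$th highest coordinate of $e_{-i}$. For i.i.d.\ shocks with density $f$ and quantile function $Q$, substituting $e_j=Q(z_j)$ yields the representation used by DR,
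\begin{equation}
\label{Br}
B_r=\frac rn\int_0^1h(z)g_r(z)\dd z,\quad h(z)=\frac{f(Q(z))}{1-z},\quad g_r(z)=n\binom{n-1}{r}z^{n-1-r}(1-z)^r .
\end{equation}
Since $\sum_{r<n}r(\omega_{i,r}-\omega_{i,r+1})\le\sum_r\omega_{i,r}$, it follows that in the i.i.d.\ case
\begin{equation}
\label{ratio}
\mu_i(\Omega,q)\le\Big(\max_{r<n}\int_0^1hg_r\dd z\Big)\,\E_q[\Omega_i(\varepsilon)].
\end{equation}

\subsection{Optimality of rank-order contracts}
\label{s:general}

\begin{proposition}
\label{p:main}
With continuous effort and admissible noise:

\noindent (i) Every contract $w$ is dominated by a rank-order contract $W$. Hence, if $\mathcal P$ is spread-closed, restricting the principal to rank-order contracts does not change the value of (\ref{design}).

\noindent (ii) Unless $w=W$ almost everywhere, there is a spread-closed set on which $W$ has a strictly lower worst-case wage bill or gives some agent a strictly higher worst-case utility.
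\end{proposition}

The contract $W$ does not depend on the ambiguity set. The proposition rests on the next lemma, which shows that a suitable spread makes any contract behave like a rank-order contract, uniformly over a bounded set of effort profiles.

\begin{lemma}
\label{l:key}
For each admissible $q$ there is a function $\rho_q$, with $\rho_q(\delta)\to0$ as $\delta\to0$, such that the following holds. Fix $a,B>0$, $\delta\in(0,1]$, and a finite family of contracts with values in $[0,B]^n$. To each member $\omega$ and each $x\in[-a,a]^n$ one can assign a rank-order contract $\Omega^x$ with values in $[0,B]^n$, where $\Omega^x_i$ does not depend on $x_i$, so that every admissible $q$ has a spread $\tilde q$ satisfying
\begin{align}
S_i(x,x_i';\omega,\tilde q)&\le\mu_i(\Omega^x,q)+B\rho_q(\delta),\label{slope}\\
\big|R_i(x;\omega,\tilde q)-\E_q[\Omega_i^x(\varepsilon)]\big|&\le B\rho_q(\delta)\label{level}
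\end{align}
for all $\omega$ in the family, all $i$, all $x\in[-a,a]^n$, and all $x_i'\in[-a,a]\setminus\{x_i\}$.

If $q$ is Lipschitz on $[-M,M]^n$ and zero elsewhere, then $\rho_q(\delta)/\delta$ is bounded, and for $\delta=2M/K$ the spread cuts $[-M,M]$ into $K$ pieces.
\end{lemma}

To see the idea, cut the support into cells of length $\delta$ and move them to every second point of a set given by Lemma \ref{l:ramsey}. What an agent gains by moving through his cell is at most the difference in pay between the two neighboring empty points. If he is alone in the cell, these points give him the same rank, and the difference is negligible. If he shares it with one rival, the difference is a prize differential. The probability of sharing is of order $\delta$, and the conditional density within the cell is of order $1/\delta$. Their product converges to the density of ties in (\ref{mu}).

For a nonincreasing vector ${\bf v}\in\R^n$, let
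\[
g(z;{\bf v})=\sum_{r=1}^{n-1}r(v_r-v_{r+1})g_r(z),\qquad J({\bf v})=\int_0^1\log g(z;{\bf v})\dd z .
\]

\begin{corollary}
\label{c:sym}
Suppose the agents have the same $u$, $\kappa$, and $\underline U$.

\noindent (i) If $\mathcal P$ is spread-closed and its members are exchangeable, restricting the principal to tournaments does not change the value of (\ref{design}).

\noindent (ii) If $\mathcal P$ consists of all admissible i.i.d.\ distributions with entropy $H[F]=-\int f\log f\le\bar H$, then (\ref{design}) reduces to a convex program in the prize utilities $\omega_r=u(v_r)$:
\[
\inf_{\omega_1\ge\dots\ge\omega_n\ge0}\ \sum_ru^{-1}(\omega_r)\quad\text{s.t.}\quad J(\omega_1,\dots,\omega_n)\ge\log(n\kappa)+\bar H-1,\quad \frac1n\sum_r\omega_r\ge\underline U .
\]
\end{corollary}

Thus both defining features of a tournament, ordinal pay and a fixed total purse, come out of the principal's problem.

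\subsection{Equilibrium effort under an entropy bound}
\label{s:eq}

For a given cost function, payoffs need not remain concave as spreads become finer. In fact, (\ref{level}) shows that a fine enough spread makes the total gain from effort arbitrarily small under any contract. A positive guarantee on equilibrium effort therefore requires a regularity condition. We adopt that of DR.

\paragraph{Regularity and the robust tournament} The agents are risk neutral and choose $x_i\ge0$, now measured from zero. The cost $c$ is twice continuously differentiable, with $c(0)=c'(0)=0$ and $c''\ge c_0>0$. Shocks are i.i.d.\ with a density $f$ that is continuous on its support, and the agents know it. A density is \emph{regular} if $(n-1)\|f\|_\infty\TV(f)<c_0$, where $\TV$ is total variation on $\R$. The ambiguity set $\mathcal F_n(\bar H)$ consists of the regular distributions with $H[F]\le\bar H$.

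We use three facts from DR (Proposition 2, Lemmas 2--4, and their proofs).
\begin{itemize}
\item[(DR1)] Among prizes $v_1\ge\dots\ge v_n=0$ that sum to one, $J$ has a unique maximizer ${\bf v}^*$. It satisfies $\int_0^1g_r(z)/g(z;{\bf v}^*)\dd z\le1$ for all $r<n$.
\item[(DR2)] Let $J^*=J({\bf v}^*)$ and $\lambda^*=e^{1-\bar H+J^*}$. For every $F\in\mathcal F_n(\bar H)$, the tournament ${\bf v}^*$ has a unique equilibrium. It is symmetric and pure, with $c'(x^*)\ge\lambda^*/n$.
\item[(DR3)] The distribution $F^*$ with interval support and $h=\lambda^*/g(\cdot;{\bf v}^*)$ has entropy $\bar H$ and compact support. Its density satisfies $f^*(Q^*(z))=\lambda^*/k(z)$ for a polynomial $k$ that is positive on $[0,1]$. In particular, $f^*$ is Lipschitz on its support.
\end{itemize}

An arbitrary contract may have many equilibria, and they may be mixed or asymmetric. The next result bounds all of them.

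\begin{proposition}
\label{p:eq}
There is a constant $C_n$, depending only on $n$, with the following property. Suppose $\theta=c_0e^{2\bar H}\ge C_n$. For every contract $w$ with values in $[0,B]^n$, there is $F\in\mathcal F_n(\bar H)$, with a continuous density and interval support, under which every Nash equilibrium $(X_1,\dots,X_n)$, pure or mixed, satisfies
\begin{equation}
\label{eqbound}
\E[c'(X_i)]\le\lambda^*\Big(\E[w_i(X+\varepsilon)]+\frac{C_nB}{\theta}\Big),\qquad i=1,\dots,n.
\end{equation}
\end{proposition}

Consider, for example, any monotone rule for dividing a purse of size one. By (\ref{eqbound}), its worst-case average marginal cost of effort exceeds $\lambda^*/n$ by a factor of at most $1+nC_ne^{-2\bar H}/c_0$. If $c'$ is convex, Jensen's inequality gives the same factor for average effort.

The prizes ${\bf v}^*$ depend on neither $c$ nor $\bar H$. The error disappears if rival contracts must also work without knowledge of one of the two. Call an equilibrium \emph{affordable} if expected total pay in it is at most one. A pay scheme \emph{guarantees the piece rate} $b\ge0$ if, for every cost function $c$ as above and every $F$ in the corresponding set $\mathcal F_n(\bar H)$, it has an affordable equilibrium with expected average effort of at least $(c')^{-1}(b)$. This is the effort that a wage of $b$ per unit of output would induce.

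\begin{corollary}
\label{c:exact}
(i) Fix $\bar H$. The largest piece rate that any contract guarantees is $\lambda^*/n$.

\noindent (ii) Fix $c$. The largest $\gamma$ such that some contract has, under every regular $F$ with finite entropy, an affordable equilibrium with $\frac1n\sum_i\E[c'(X_i)]\ge\gamma e^{-H[F]}$ is $e^{1+J^*}/n$.

\noindent The tournament ${\bf v}^*$ attains both values in its unique equilibrium.
\end{corollary}

Attainment is (DR2). For the upper bounds, average (\ref{eqbound}) over the agents. In part (i), take $c(x)=c_0x^2/2$ and let $c_0\to\infty$. In part (ii), we get $\gamma e^{-\bar H}\le\lambda^*(1/n+C_nB/\theta)$ and let $\bar H\to\infty$. The comparison is generous to the rival contract, which may select its best equilibrium and need meet the budget only in expectation.

\paragraph{The need for rank rewards} Many familiar contracts lose the entire guarantee.

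\begin{proposition}
\label{p:zero}
Suppose that, for all $i\ne j$ and almost every $y_{-i}$, the function $w_i(\cdot,y_{-i})$ is continuous at $y_j$. Then the contract $w$ guarantees no positive piece rate.
\end{proposition}

This covers capped piece rates, individual quotas, team bonuses, and every continuous form of relative performance pay. Nature can place the noise away from any fixed region in which such a contract is steep. It cannot make near ties rare, because the entropy bound implies $\int f^2\ge e^{-\bar H}$.

\section{Alternative restrictions on contracts and noise}
\label{s:alt}

\paragraph{Nonmonotone pay} Suppose agents cannot destroy output, so that any bounded Borel function $w:\R^n\to\R^n_+$ can be offered. Corollary \ref{c:exact} can then fail, but the gain is of order at most $1/n$.

\begin{proposition}
\label{p:nonmon}
(i) No pay scheme, monotone or not, guarantees a piece rate above $e^{0.65/(n-1)}\lambda^*/n$.

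\noindent (ii) For $n=4$, some nonmonotone scheme guarantees a piece rate above $\lambda^*/n$.
\end{proposition}

Part (i) uses only exponential noise. The near-optimality of large tournaments thus survives even if the principal can rule out the multimodal distributions used elsewhere in this paper.

\paragraph{A bound on mean noise} Information about distances can overturn the optimality of ranks. Consider problem (\ref{design}) with continuous effort, identical risk-neutral agents, and $\underline U=0$. Let $\mathcal P$ consist of the admissible i.i.d.\ distributions with lower endpoint zero and mean at most $\nu$. This restriction, considered by \citet{CM16} and by DR, is not spread-closed.

The contract $w_i=b\min\{\max\{y_i,0\},L\}$ costs at most $nb\nu$ and, by Markov's inequality, has $m_i\ge b(1-\nu/L)$. Letting $L\to\infty$, the value of (\ref{design}) is at most $n\kappa\nu$. Now put $\xi=n^{-2}$ and $\alpha=(1-\xi/2)/\nu$. Take the distribution on $[0,\infty)$ with $h=\alpha$ below quantile $1-\xi$ and $h=2\alpha$ above it. Its mean is $\int_0^1\dd z/h=\nu$. Since $g_r(z)\le n(1-z^{n-1})\le n^2(1-z)$,
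\[
\int_0^1hg_r\dd z\le\alpha(1+\xi/2)=(1-\xi^2/4)/\nu .
\]
By (\ref{ratio}), every feasible rank-order contract costs at least $n\kappa\nu/(1-\xi^2/4)$. A capped piece rate is therefore strictly better. DR find that the mean bound and the entropy bound lead to the same prizes in large tournaments. With finitely many agents, the two bounds give opposite answers to whether a tournament should be used.

\section{Conclusions}
\label{s:concl}

A principal who cannot say how far apart the realizations of noise lie gains nothing in the worst case from recording how far apart the outputs are. This provides a foundation for rank-order pay that requires neither many agents nor unverifiable output. It also shows that the prizes of DR solve a much larger design problem than the one from which they were derived.

Two questions remain. We have not determined whether the error term in Proposition \ref{p:eq} can be removed when both the cost function and the entropy bound are known. And although Propositions \ref{p:main}(ii) and \ref{p:zero} limit the alternatives, we have not shown that the tournament is the only optimal contract for a given entropy bound.

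\appendix
\section*{Appendix A. Proofs}
\setcounter{equation}{0}\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{lemma}{0}\renewcommand{\thelemma}{A\arabic{lemma}}

\begin{proof}[Proof of Lemma \ref{l:key}]
\emph{Step 1: The rank-order contracts.} Put $\eta=B\delta^2$. For $\omega$ in the family, define
\begin{equation}
\label{A}
A_i(t;x)=\delta^{1-n}\int_{[0,\delta]^{n-1}}\omega_i(t_i,\,t_{-i}+x_{-i}+z)\dd z .
\end{equation}
This function takes values in $[0,B]$, is nondecreasing in $t_i$, and does not depend on $x_i$. Changing $x$ translates the cube of integration, so $|A_i(t;x)-A_i(t;\hat x)|\le(B/\delta)\|x-\hat x\|_1$.

Choose a finite grid in $[-a,a]^n$ such that replacing any $x$ by a nearest grid point changes $A_i$ by at most $\eta/3$. Apply Lemma \ref{l:ramsey}, with $L=a+\delta$ and tolerance $\eta/3$, to the functions $A_i(\cdot\,;x)$ for all $\omega$, all $i$, and all grid points $x$. This gives an infinite set $T$ such that, for every $x\in[-a,a]^n$, the values of $A_i(\cdot\,;x)$ at two vectors in $T^n$ with the same ranking differ by at most $\eta$.

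Fix $\tau_1<\dots<\tau_{2n-1}$ in $T$. Given $y$, break its ties by index. Place the rivals of $i$, in their order, at $\tau_2,\tau_4,\dots,\tau_{2n-2}$, and place $i$ at the odd-numbered point that reproduces his position. Let $\Omega_i^x(y)$ be the value of $A_i(\cdot\,;x)$ at the resulting vector. Raising $y_i$ moves only agent $i$'s point, and moves it weakly upward. So $\Omega^x$ is a rank-order contract, and
\begin{equation}
\label{close}
|A_i(t;x)-\Omega_i^x(t)|\le\eta\qquad\text{for all }t\in T^n\text{ with distinct coordinates.}
\end{equation}
Nothing so far depends on $q$.

\emph{Step 2: The spread.} Given $q$, take $M$ with $D\subset[-M,M]$. Partition $[-M,M)$ into consecutive half-open \emph{cells} $I_1,\dots,I_K$ of length at most $\delta$, with no point of $D$ in the interior of a cell. We can do so with at most $|D|+1$ cells shorter than $\delta$, so that $K\le2M/\delta+|D|+1$. Choose $s_0<t_1<s_1<\dots<t_K<s_K$ in $T$. Let $\psi$ translate $I_k$ so that its left endpoint is $t_k$, and move the two tails together with $I_1$ and $I_K$. Points of $T$ are at least $a+\delta$ apart. Hence $\psi$ defines a spread $\tilde q$, and
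\begin{equation}
\label{sandwich}
s_{k-1}\le t_k-a,\qquad t_k+\delta+a\le s_k .
\end{equation}

A box in $\R^{n-1}$ or $\R^n$ is \emph{good} if it is a product of pairwise distinct cells of length $\delta$. Let $\beta$ be the larger of the two integrals of $\prod_j\bar f(e_j)$ over the complement of the good boxes, in $\R^{n-1}$ and in $\R^n$. Let $\sigma$ be the supremum of $|q(e)-q(e')|$ over points in the same component of $(\R\setminus D)^n$ with $\|e-e'\|_\infty\le\delta$.

\emph{Step 3: Slopes.} By symmetry, assume $x_i'<x_i$. For given $e_{-i}$, write $\phi(y)=\omega_i(y,\psi(e_{-i})+x_{-i})$, a nondecreasing function with values in $[0,B]$. Then $S_i(x,x_i';\omega,\tilde q)=\int G(e)q(e)\dd e$, where
\[
G(e)=\frac{\phi(\psi(e_i)+x_i)-\phi(\psi(e_i)+x_i')}{x_i-x_i'}\ge0 .
\]
Because $\psi$ is injective and preserves measure, $\int_\R G\dd e_i\le\phi(\infty)-\phi(-\infty)\le B$. On a single cell, (\ref{sandwich}) gives
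\begin{equation}
\label{cell}
\int_{I_k}G\dd e_i=\frac1{x_i-x_i'}\int_{x_i'}^{x_i}\big[\phi(t_k+|I_k|+s)-\phi(t_k+s)\big]\dd s\le\phi(s_k)-\phi(s_{k-1}).
\end{equation}
By the first of these bounds, the points at which $e_{-i}$ is not in a good box, or $|e_i|>M$, contribute to $\int Gq$ at most
\begin{equation}
\label{err1}
B\|\bar f\|_\infty\beta+B\|\bar f\|_1^{n-1}\sup_{|t|>M}\bar f(t).
\end{equation}

Now fix a good box $I_{\bf l}=\prod_{j\ne i}I_{l_j}$ and write $t_{\bf l}=(t_{l_j})_{j\ne i}$. Let $q_k$ be the supremum of $q$ on the interior of $I_k\times I_{\bf l}$. By $G\ge0$, (\ref{cell}), and (\ref{A}),
\[
\int_{I_k\times I_{\bf l}}Gq\dd e\le q_k\,\delta^{n-1}\big[A_i(s_k,t_{\bf l};x)-A_i(s_{k-1},t_{\bf l};x)\big].
\]
If $k$ differs from every $l_j$, the two vectors have the same ranking, and (\ref{close}) bounds the bracket by $2\eta$. If $k=l_j$, it bounds the bracket by $\Delta_{ij}+2\eta$, where $\Delta_{ij}$ is the jump of $\Omega_i^x$, which is constant on $I_{\bf l}$. In the latter case $(e_j,e_{-i})$ is interior to $I_k\times I_{\bf l}$ whenever $e_{-i}$ is interior to $I_{\bf l}$, so $q_k\le q(e_j,e_{-i})+\sigma$. Summing over $k$ and using $\sum_j\Delta_{ij}\le B$,
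\[
\int_{[-M,M]\times I_{\bf l}}Gq\dd e\le\sum_{j\ne i}\int_{I_{\bf l}}\Delta_{ij}\,q(e_j,e_{-i})\dd e_{-i}+\delta^{n-1}\big(B\sigma+2\eta K\|q\|_\infty\big).
\]
Summing over good boxes, the slope exceeds $\mu_i(\Omega^x,q)$ by at most (\ref{err1}) plus
\begin{equation}
\label{err2}
(2M)^{n-1}\big(B\sigma+2\eta K\|q\|_\infty\big).
\end{equation}

\emph{Step 4: Levels.} On a good box $I_k\times I_{\bf l}$ in $\R^n$, the function $\Omega_i^x(e)$ is constant. By (\ref{sandwich}), the Lebesgue average of $\omega_i(\psi(e)+x)$ over the box lies between $A_i(s_{k-1},t_{\bf l};x)$ and $A_i(s_k,t_{\bf l};x)$. By (\ref{close}), both are within $\eta$ of that constant. Since $q$ varies by at most $\sigma$ in the interior of the box, the left side of (\ref{level}) is at most
\begin{equation}
\label{err3}
(2M)^n\big(\eta\|q\|_\infty+B\sigma\big)+B\beta .
\end{equation}

\emph{Step 5: The errors.} A point with all coordinates in $[-M,M)$ lies in a good box unless two coordinates share a cell or one lies in a short cell. For fixed $M$, such points have Lebesgue measure $O(\delta)$. Also, $\eta K=O(B\delta)$. The sum of (\ref{err1})--(\ref{err3}) is therefore at most
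\[
B\Big[\Gamma_M(\delta+\sigma)+\Gamma\Big(\sup_{|t|>M}\bar f(t)+\int_{|t|>M}\bar f(t)\dd t\Big)\Big],
\]
where $\Gamma$ depends only on $q$, and $\Gamma_M$ only on $q$ and $M$. By admissibility, $\sigma\to0$ as $\delta\to0$, and the tail terms vanish as $M\to\infty$. Letting $M$ grow slowly enough as $\delta\to0$ defines $\rho_q$. If $q$ is Lipschitz on $[-M,M]^n$ and zero elsewhere, keep this $M$, take $D=\{-M,M\}$, and take $\bar f$ supported on $[-M,M]$. The tail terms are then zero and $\sigma=O(\delta)$. For $\delta=2M/K$ we use $K$ equal cells.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
(i) Apply Lemma \ref{l:key} to the family $\{u(w),w\}$ with $a=1$. Let $\Omega^{(\delta)}$ and $V^{(\delta)}$ be the rank-order contracts assigned to $u(w)$ and $w$ at $x=0$. They are averages of the form (\ref{A}) at the same points, so Jensen's inequality gives $\Omega_i^{(\delta)}\le u_i(V_i^{(\delta)})$. Each is described by finitely many bounded numbers. Along a sequence $\delta\to0$ they converge to rank-order contracts $\Omega$ and $V$ with $0\le\Omega_i\le u_i(V_i)$. Define $W_i=u_i^{-1}(\Omega_i)$. Then $W$ is a rank-order contract and $W_i\le V_i$.

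Fix an admissible $q$. Along this sequence, the spreads given by the lemma satisfy
\begin{align*}
m_i(w,\tilde q)&\le\mu_i(\Omega,q)+o(1)=m_i(W,q)+o(1),\\
U_i(w,\tilde q)&=\E_q[\Omega_i(\varepsilon)]+o(1)=U_i(W,q)+o(1),\\
C(w,\tilde q)&=C(V,q)+o(1)\ge C(W,q)+o(1).
\end{align*}
This is (\ref{dom}).

(ii) Suppose there is no such set. The spreads of an admissible $q$ form a spread-closed set that contains $q$, and $U_i(W,\cdot)$ and $C(W,\cdot)$ are constant on it. Hence $U_i(w,q)\ge U_i(W,q)$ and $C(w,q)\le C(W,q)$ for every admissible $q$. Take $q$ uniform on a cube and let the cube shrink. Lebesgue's differentiation theorem gives $w_i\ge W_i$ for all $i$ and $\sum_iw_i\le\sum_iW_i$, almost everywhere. Thus $w=W$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sym}]
(i) By Proposition \ref{p:main}, it is enough to consider a feasible rank-order contract $W$. Define $\omega_{i,r}$ from $\Omega=u(W)$, and let $v_r=u^{-1}(\frac1n\sum_i\omega_{i,r})$. By (\ref{exch}), each agent's incentive and utility in this tournament are the averages across agents of those under $W$, so the tournament is feasible. By convexity of $u^{-1}$, it costs no more than $W$.

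(ii) Let $g=g(\cdot\,;\omega_1,\dots,\omega_n)$ and $J=\int_0^1\log g$, where the $\omega_r$ are not all equal, since equal prizes are infeasible. By (\ref{exch}) and (\ref{Br}), the incentive is $\frac1n\int_0^1hg$. We show that its infimum is $e^{1-\bar H+J}/n$. As in DR, Jensen's inequality and $\int_0^1\log h=1-H[F]$ give $\int_0^1hg\ge e^{1-\bar H+J}$.

Conversely, $k(z)=g(z)/(1-z)$ is a nonnegative polynomial on $[0,1]$. For $\xi>0$, take the distribution with $Q'=(k+\xi)/\lambda_\xi$, where $\log\lambda_\xi=-\bar H+\int_0^1\log(k+\xi)$. It is admissible and has entropy $\bar H$. Moreover, $\int_0^1hg=\lambda_\xi\int_0^1k/(k+\xi)\le\lambda_\xi$, and $\lambda_\xi\to e^{1-\bar H+J}$ as $\xi\to0$. Finally, the program is convex because $J$ is concave and $u^{-1}$ is convex.
\end{proof}

The next lemma turns a bound on slopes into a bound on equilibria. It also fills the gaps in the support.

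\begin{lemma}
\label{l:fill}
Let $w$ take values in $[0,B]^n$, and let $a>0$ satisfy $c(a)\ge B$. Let $f$ be a regular density with bounded support and entropy strictly below $\bar H$. Suppose that, for some $\alpha,\beta\ge0$, i.i.d.\ noise with density $f$ gives
\begin{equation}
\label{hyp}
S_i(x,x_i')\le\alpha R_i(x)+\beta\qquad\text{for all }i,\ x\in[0,2a]^n,\ 0\le x_i'<x_i .
\end{equation}
Then, for each $\eta>0$, there is $F\in\mathcal F_n(\bar H)$, with a continuous density and interval support, under which every equilibrium satisfies $\E[c'(X_i)]\le\alpha\E[w_i(X+\varepsilon)]+\beta+\eta$ for all $i$.
\end{lemma}

\begin{proof}
Let $L$ exceed the diameter of the support of $f$, and let $0<\xi<\min\{a,1\}$. Add to each shock an independent variable $\zeta_j$ that is uniform on $[0,\xi]$ with probability $1-\xi$ and uniform on $[0,L]$ otherwise. The new density is continuous and has interval support. It is regular, because convolution raises neither the supremum nor the total variation. As $\xi\to0$, it converges to $f$ boundedly and almost everywhere on a fixed bounded interval. Its entropy is therefore below $\bar H$ for small $\xi$.

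The new expected pay at $x$ is $\E[R_i(x+\zeta)]$. If $x\in[0,a]^n$, then $x+\zeta\in[0,2a]^n$ with probability at least $1-n\xi$. Slopes of $R_i$ never exceed $B\|f\|_\infty$. Thus, for small $\xi$, the new noise satisfies (\ref{hyp}) on $[0,a]^n$ with $\beta+\eta$ in place of $\beta$.

Efforts above $a$ are strictly dominated by zero. Fix an equilibrium, and let $\bar R_i(x_i)$ be agent $i$'s expected pay against the others' strategies. If $x_i>0$ is a best response and $0\le x_i'<x_i$, then integrating over $x_{-i}$ gives
\[
\frac{c(x_i)-c(x_i')}{x_i-x_i'}\le\frac{\bar R_i(x_i)-\bar R_i(x_i')}{x_i-x_i'}\le\alpha\bar R_i(x_i)+\beta+\eta .
\]
Letting $x_i'\uparrow x_i$ yields $c'(x_i)\le\alpha\bar R_i(x_i)+\beta+\eta$. This also holds at $x_i=0$, since $c'(0)=0$. Now integrate over agent $i$'s strategy.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:eq}]
We may assume $B>0$. Fix $H'\in(\bar H-1,\bar H)$, and measure effort and output in units of $e^{H'}$. This multiplies marginal costs by $e^{H'}$, replaces $c_0$ by $\theta'=c_0e^{2H'}$, lowers all entropies by $H'$, and preserves regularity. The entropy bound becomes $\bar H-H'>0$.

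Let $f_0$ be the density in (DR3) for entropy zero, translated to have support $[-M,M]$, and let $q$ be its $n$-fold product. Put $\lambda_0=e^{1+J^*}$ and $\Lambda=(n-1)\|f_0\|_\infty\TV(f_0)$. These objects depend only on $n$. By (DR1) and (\ref{ratio}),
\begin{equation}
\label{kkt}
\mu_i(\Omega,q)\le\lambda_0\E_q[\Omega_i(\varepsilon)]\qquad\text{for every rank-order contract }\Omega .
\end{equation}

Let $K=\lfloor\theta'/(2\Lambda)\rfloor$ and $\delta=2M/K$. If $C_n$ is large enough, then $K\ge\max\{1,2M\}$, so that $\delta\le1$ and $\delta\le8M\Lambda/\theta'$. Choose $a$ with $c(a)\ge B$, and apply Lemma \ref{l:key} to $w$ with effort bound $2a$. The resulting spread $\tilde q$ is i.i.d., with a marginal density $\tilde f$ of entropy zero and $\|\tilde f\|_\infty=\|f_0\|_\infty$. Each of the $K-1$ cuts adds at most $2\|f_0\|_\infty\le\TV(f_0)$ to the total variation. Hence
\[
(n-1)\|\tilde f\|_\infty\TV(\tilde f)\le K\Lambda<\theta',
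\]
and $\tilde f$ is regular.

Applying (\ref{slope}), (\ref{kkt}), and (\ref{level}) in turn, we obtain, for efforts in $[0,2a]$,
\[
S_i(x,x_i';w,\tilde q)\le\lambda_0R_i(x;w,\tilde q)+(1+\lambda_0)B\rho_q(\delta)\le\lambda_0\Big(R_i(x;w,\tilde q)+\frac{C'B}{\theta'}\Big).
\]
Here $C'>0$ depends only on $n$, because $\rho_q(\delta)/\delta$ is bounded. Apply Lemma \ref{l:fill} and return to the original units. For any $\eta>0$, we get a distribution of the required form under which every equilibrium satisfies
\[
\E[c'(X_i)]\le e^{1-H'+J^*}\Big(\E[w_i(X+\varepsilon)]+\frac{C'B}{\theta'}+\eta\Big).
\]
Take $C_n\ge2C'$. Since expected pay is at most $B$, choosing $H'$ close to $\bar H$ and $\eta$ small gives (\ref{eqbound}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:zero}]
Let $w$ take values in $[0,B]^n$. Fix $0<\ell<e^{\bar H}$ and $L>4\ell$, and put $\delta=\ell/K$ for an integer $K$. Draw $t_0,\dots,t_{K-1}$ independently, with $t_k$ uniform on $[kL/K,(k+\frac12)L/K]$. The intervals $[t_k,t_k+2\delta]$ are disjoint subsets of $[0,L]$. Let $f$ be uniform on $\bigcup_k[t_k,t_k+\delta]$. Its entropy is $\log\ell<\bar H$.

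For $j\ne i$, let $Z_j=t_{k_j}+z_j$, where the indices $k_j$ are uniform on $\{0,\dots,K-1\}$, the $z_j$ are uniform on $[0,2\delta]$, and all draws are independent. Given $t$, the output density of a rival with effort in $[0,\delta]$ is at most twice the density of $Z_j$. Calculating as in (\ref{cell}), every slope of $R_i$ on $[0,\delta]^n$ is therefore at most $2^{n-1}\Sigma_i(t)$, where
\[
\Sigma_i(t)=\frac1\ell\sum_k\E\big[w_i(t_k+2\delta,Z)-w_i(t_k,Z)\mid t\big].
\]

We bound the expectation of $\Sigma_i$ by splitting the sum according to whether $k$ is one of the $k_j$. Conditional on the $k_j$ and $Z$, each unoccupied $t_k$ has density $2K/L$ on its own window, and the windows are disjoint. These terms contribute at most
\[
\frac1\ell\cdot\frac{2K}L\,\E\int_\R\big[w_i(y+2\delta,Z)-w_i(y,Z)\big]\dd y\le\frac{4B}L .
\]
The occupied terms sum to at most
\[
\frac1\ell\sum_{j\ne i}\big[w_i(Z_j+2\delta,Z)-w_i(Z_j-2\delta,Z)\big],
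\]
which is bounded. The probability that two indices $k_j$ coincide is at most $n^2/K$. Restricted to the event that they are distinct, the law of $Z$ has density at most $(2/L)^{n-1}$ on $[0,L]^{n-1}$. By the continuity assumption and dominated convergence, the expected contribution of the occupied terms tends to zero as $K\to\infty$.

Thus $\limsup_K\E[\sum_i\Sigma_i]\le4nB/L$. Given $\beta>0$, choose $L$, then $K$, and then a realization of $t$, so that all slopes on $[0,\delta]^n$ are at most $\beta$. Take $c(x)=c_0x^2/2$ with $c_0$ so large that $f$ is regular and $c(\delta/2)\ge B$. Lemma \ref{l:fill}, with $\alpha=0$ and $\eta=\beta$, shows that $w$ guarantees no piece rate above $2\beta$. Since $\beta$ is arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:nonmon}]
(i) Exponential noise with rate $\lambda=e^{1-\bar H}$ has entropy $\bar H$, and it is regular for quadratic costs with $c_0$ large. For $x_i'<x_i$, the density of $x_i'+\varepsilon_i$ is everywhere at least $e^{-\lambda(x_i-x_i')}$ times that of $x_i+\varepsilon_i$. Pay is nonnegative, so $\bar R_i(x_i')\ge e^{-\lambda(x_i-x_i')}\bar R_i(x_i)$ against any strategies of the others. Letting $x_i'\uparrow x_i$, every best response satisfies $c'(x_i)\le\lambda\bar R_i(x_i)$. No scheme therefore guarantees more than $\lambda/n=e^{-J^*}\lambda^*/n$.

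To bound $J^*$, use the harmonic prizes of DR, for which $r(v_r-v_{r+1})=1/(n-1)$ and $g(z;{\bf v})=\frac n{n-1}(1-z^{n-1})$. Expanding the logarithm,
\[
J^*\ge\log\frac n{n-1}-\sum_{k\ge1}\frac1{k((n-1)k+1)}\ge-\frac{\pi^2/6-1}{n-1}>-\frac{0.65}{n-1},
\]
because the term $k=1$ equals $1/n\le\log\frac n{n-1}$.

(ii) For $n=4$, Lemma B3 of DR and its proof give $v_1^*>v_2^*=v_3^*>0$ and $\int_0^1g_2(z)/g(z;{\bf v}^*)\dd z<1$. Consider the prizes
\[
{\bf v}^t=(1+t){\bf v}^*-t\big(\tfrac12,\tfrac12,0,0\big),\qquad g(\cdot\,;{\bf v}^t)=(1+t)g(\cdot\,;{\bf v}^*)-tg_2 .
\]
For small $t>0$ they are nonnegative, sum to one, and have $v_2^t<v_3^t$. By (DR3), the ratio $g_2/g(\cdot\,;{\bf v}^*)$ is bounded. Hence $g(\cdot\,;{\bf v}^t)>0$ on $(0,1)$, and the derivative of $J({\bf v}^t)$ at $t=0$ is $1-\int_0^1g_2/g(\cdot\,;{\bf v}^*)>0$. So $J({\bf v}^t)>J^*$ for small $t>0$.

Let $F\in\mathcal F_n(\bar H)$. Prize differences are at most one in absolute value, so an agent's expected prize is Lipschitz in his output with constant $(n-1)\|f\|_\infty$. His marginal benefit of effort is then Lipschitz with constant $(n-1)\|f\|_\infty\TV(f)<c_0$, and his payoff is strictly concave. The symmetric first-order condition thus defines an equilibrium. By Jensen's inequality, its effort satisfies
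\[
c'(x)=\frac1n\int_0^1h(z)g(z;{\bf v}^t)\dd z\ge\frac1ne^{1-\bar H+J({\bf v}^t)}>\frac{\lambda^*}n .
\]
The middle term depends on neither $F$ nor $c$, which proves the claim.
\end{proof}

\end{document}
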